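# Exact and universal 1/f "noise" from successive extrema in natural time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of successive extrema of independent random numbers was proposed by Varotsos, Sarlis and Skordas as a model of $1/f^a$ noise in natural time, with simulations giving $a$ close to unity. Here its power spectrum is obtained in closed form, and $a$ is found to be exactly 1. We then prove that independence is unnecessary: the exponent is 1 for every stationary input without ties whose maximal correlations are summable. When the extremes of such an input do not cluster, the amplitude and the whole scaling limit are universal as well. The same limit arises from fractional Gaussian noise of any Hurst exponent. We also derive the joint limit law of the natural time parameters $\kappa_1$, $S$ and $S_-$. Both signs of $S-S_-$ keep a positive probability at large sizes, as observed in Seismic Electric Signals, whereas $\kappa_1$ tends to $1/12$ instead of $0.070$.

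## I. Introduction

Fluctuations whose power spectrum varies as $1/f^a$, with $a$ near 1, occur in systems that have little else in common. Examples include conductors [1], astronomical sources [2], the heartbeat [3] and the Seismic Electric Signals (SES) activities reported before earthquakes [4].

The classical explanation superposes relaxation processes whose rates are uniformly distributed on a logarithmic scale [5]. Related constructions superpose randomly rescaled pulses [6], and a dimensional criterion for $1/f$ noise has recently been formulated [7]. These approaches take the scale invariance as an ingredient. One would like a dynamical rule that creates it, without tuning, from a general input.

A candidate was put forward by Varotsos, Sarlis and Skordas [8,9] in the framework of natural time [4], and was later applied to heart rate variability [10]. Independent random numbers arrive one by one, each erases all smaller predecessors, and the signal $\epsilon_n$ counts those that remain. The distribution of $\epsilon_n$ at a single time was found exactly in Ref. [8]. The spectrum, the Detrended Fluctuation Analysis (DFA) exponent and the natural time parameters were obtained by simulation, and to our knowledge they have not been derived since.

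The model counts records backwards from a moving origin, so we shall use the classical theory of records [11]. Limit theorems for records of dependent sequences, counted from a fixed origin, have been obtained by point process convergence [12]. A limit for an integrated depth profile, similar in spirit to ours, is known for binary search trees [13]. For the spectrum of $\epsilon_n$ one must in addition control survivors on all time scales at once.

This paper has two aims. The first (Section II) is to solve the model and to prove that it produces $1/f$ noise from a wide class of correlated inputs. The second (Section III) is to determine its behavior in natural time and compare it with that of SES activities. Section IV gives the conclusions. Appendix A verifies the estimates required of the input, and Appendix B proves a lower bound on the fluctuations. All results are analytical.

## II. The model and its spectrum

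### A. Description of the model

Let the input $\eta_i$, $i\in\mathbb Z$, be strictly stationary, with a continuous distribution function $G$ and almost surely no ties. The variables $u_i=1-G(\eta_i)$ are uniform on $(0,1)$, and large $\eta_i$ correspond to small $u_i$. We call $i\le n$ a *survivor* at time $n$ if $u_i<u_k$ for all $i<k\le n$. Its age is $n-i$. The signal $\epsilon_n$ of Ref. [8] is the number of survivors with $i\ge1$.

We also use the *aged* series $x_n$, in which survivors with $i\le0$ are retained. It is defined by $x_0=0$ and
$$x_n-x_{n-1}=1-(\text{number of survivors removed at step } n).$$
For $n\ge0$ we thus have
$$x_n=\epsilon_n-B_n, \tag{1}$$
where $B_n$ counts the survivors at time 0 that have been removed by time $n$.

The increments of $x_n$ are stationary and, as shown below, have finite variance. If $\nu$ is their spectral measure on $(-\frac12,\frac12]$, the power spectrum is the measure
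$$\mu(df)=\frac{\nu(df)}{4\sin^2\pi f},\qquad f\neq0 .$$
Its density, when there is one, is denoted by $P(f)$.

For DFA of order $l\ge1$ [14], one fits a polynomial of degree $l$ to the partial sums of $x_n$ in a box of length $N$. We write $F_l(N)^2$ for the expected mean square residual.

Throughout, $\mathbb E$ is the ensemble average, $\|X\|_p=(\mathbb E|X|^p)^{1/p}$ and $H_n=\sum_{k=1}^n1/k$. The positive constants $c,C$ may change from line to line.

### B. Analytical properties for independent input

We first extend the variance found in Ref. [8] to two times:
$$\mathrm{Cov}(\epsilon_n,\epsilon_{n+\tau})=\sum_{1\le s<r\le n}\frac{s}{r(r+\tau)(s+\tau)} . \tag{2}$$
Indeed, consider the events that $i$ survives at time $n$ and that $j$ survives at time $n+\tau$. Put $r=n-i+1$ and $s=n-j+1$, so that their probabilities are $1/r$ and $1/(s+\tau)$.

- If $j>n$ or $j<i$, the second event is invariant under permutations of $u_i,\dots,u_n$. The two events are then independent.
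- If $j=i$, the second event implies the first. The covariance is $(r-1)/[r(r+\tau)]$.
- If $i<j\le n$, both events occur exactly when $i$ and $j$ both survive at time $n+\tau$. This has probability $1/[(r+\tau)(s+\tau)]$, so the covariance is $-\tau/[r(r+\tau)(s+\tau)]$.

Adding these terms gives Eq. (2). In particular,
$$0\le \mathrm{Cov}(\epsilon_n,\epsilon_{n+\tau})\le H_{n+\tau}-H_\tau . \tag{3}$$
When $n\to\infty$ with $n/(n+\tau)\to y<1$, Eq. (2) is a Riemann sum with limit
$$K(y)=\int_0^{y/(1-y)}\frac{z-\ln(1+z)}{z(1+z)}\,dz=-\ln(1-y)-\mathrm{Li}_2(y), \tag{4}$$
where $\mathrm{Li}_2$ is the dilogarithm.

We turn to the spectrum. The survivors at time 0 are the lower records of $u_0,u_{-1},\dots$. Their values therefore form a Poisson process of intensity $du/u$ on $(0,1)$ [11].

Let $X_n=\sum g(u_i)$, summed over all survivors at time $n$, where $g$ is bounded and vanishes near 0. Given the past, a survivor of value $u$ lasts $\tau$ more steps with probability $(1-u)^\tau$. The contribution of the newcomers is independent of the past. The covariance formula for Poisson sums then gives
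$$\mathrm{Cov}(X_0,X_\tau)=\int_0^1g(u)^2(1-u)^{\tau}\,\frac{du}{u}. \tag{5}$$
The rule thus generates the logarithmically uniform distribution of rates that is postulated in Ref. [5].

Take $g=1$ on $(\delta,1)$ and $g=0$ elsewhere, and let $\delta\to0$. By Eq. (5), the increments of $X_n$ converge in mean square to those of $x_n$, and
$$\mathbb E(x_{n+\tau}-x_n)^2=2H_\tau . \tag{6}$$
The Fourier transform of $(1-u)^{|\tau|}$ is $u(2-u)/[u^2+4(1-u)\sin^2\pi f]$. By monotone convergence, for $0<f\le\frac12$,
$$P(f)=\int_0^1\frac{(2-u)\,du}{u^2+4(1-u)\sin^2\pi f}
=\pi\left(\tfrac12-f\right)\cot\pi f+\ln(2\sin\pi f). \tag{7}$$
At low frequencies this becomes
$$P(f)=\frac1{2f}+\ln(2\pi f)-1+O(f).$$
Hence $a=1$ exactly, with no low frequency cutoff.

The full distribution of the increments also follows. In Eq. (1), $\epsilon_\tau$ depends only on the ranks of $u_1,\dots,u_\tau$, which are independent of their minimum $u_*$. Given these $\tau$ variables, $B_\tau$ is Poisson with mean $-\ln u_*$. Thus $\epsilon_\tau$ and $B_\tau$ are independent, and
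$$\mathbb E z^{B_\tau}=\mathbb E u_*^{1-z}=\prod_{k=1}^\tau\frac{k}{k+1-z}.$$
(For $\tau=1$ this is the geometric law that also arises for broken bivariate records [15].) Using the generating function of $\epsilon_\tau$ from Ref. [8], we obtain
$$\mathbb E e^{\lambda x_\tau}=\prod_{k=1}^\tau\frac{k-1+e^{\lambda}}{k+1-e^{-\lambda}},\qquad \lambda>-\ln2 . \tag{8}$$
The third moment is $-6\sum_{k\le\tau}k^{-2}$, which tends to $-\pi^2$. It would vanish for a time reversible signal.

Finally, Eq. (7) applies to the original series, in the sense that
$$N^{-1}\,\mathbb E\Big|\sum_{n=1}^N\epsilon_ne^{-2\pi ifn}\Big|^2\to P(f).$$
To see this, multiply the sum by $1-e^{-2\pi if}$. Since $B_n$ is nondecreasing, the result differs from the Fourier sum of the increments of $x_n$ by at most $\epsilon_N+B_N$. This error has root mean square $O(\ln N)$, so Fejér's theorem gives the limit.

### C. Correlated input

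Let $\rho(k)$ be the maximal correlation between square integrable functions of $(\eta_i)_{i\le0}$ and of $(\eta_i)_{i\ge k}$. We consider two classes of input.

- **Class M** (mixing) consists of all inputs with $\sum_k\rho(k)<\infty$. It includes all inputs with dependence of finite range. Large values may arrive in clusters.
- **Class U** (unclustered) consists of the inputs of class M that satisfy $\Pr(u_0\le v,u_k\le v)=o(v)$ as $v\to0$ for each $k\ge1$, together with fractional Gaussian noise of any Hurst exponent $0<h<1$.

Independent sequences and stationary Gaussian autoregressions belong to both classes. For $h>\frac12$, fractional Gaussian noise has long-range correlations and its own power law spectrum.

We probe the output on a large scale $N$ with a *filter*. By this we mean real weights $w_n$, depending on $N$, such that
$$\sum_nw_n=0,\qquad |w_n|\le \frac CN,\qquad w_n=0\ \text{ for }|n|>CN,$$
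and $Nw_{\lceil Nt\rceil}\to\phi(t)$ for almost every $t$. Put $W_N=\sum w_nx_n$. If $w_n=0$ for $n\le0$, put also $Z_N=\sum w_n\epsilon_n$.

Our first general result is that the exponent is universal. *For every input of class M and every filter whose $\phi$ is not almost everywhere zero,*
$$0<\liminf_{N\to\infty}\mathbb EW_N^2\le\limsup_{N\to\infty}\mathbb EW_N^2<\infty . \tag{9}$$
*Moreover, there is a $\Lambda>1$ such that, for each $l\ge1$, all small $f$ and all large $N$,*
$$c\le\mu([f,\Lambda f])\le C,\qquad cN\le F_l(N)\le CN . \tag{10}$$
Thus logarithmic frequency bands carry comparable power, and the DFA exponent is exactly 1 at every order.

The second result is that, without clustering, the output at large scales retains no trace of the input. *For every input of class U, $W_N$ and $Z_N$ converge in distribution, together with their first two moments, to variables $W(\phi)$ and $Z(\phi)$ whose laws do not depend on the input. With $\hat\phi(\xi)=\int\phi(t)e^{-2\pi i\xi t}dt$, one has $\mathbb EW(\phi)=0$ and*
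$$\mathbb EW(\phi)^2=-\iint\phi(s)\phi(t)\ln|s-t|\,ds\,dt=\int\frac{|\hat\phi(\xi)|^2}{2|\xi|}\,d\xi, \tag{11}$$
$$\mathbb EZ(\phi)=\int\phi(t)\ln t\,dt,\qquad \mathrm{Var}\,Z(\phi)=2\iint_{0<s<t}\phi(s)\phi(t)K(s/t)\,ds\,dt. \tag{12}$$
*Furthermore, for all $\Lambda>1$ and $l\ge1$,*
$$\lim_{f\to0}\mu([f,\Lambda f])=\tfrac12\ln\Lambda,\qquad
\lim_{N\to\infty}\frac{F_l(N)}{N}=\frac1{\sqrt{12\,l(l+2)}} . \tag{13}$$
For example, $F_1(N)\sim N/6$. Since filters form a linear space, the convergence holds jointly for finitely many of them.

### D. Derivation of the scaling limit

Let $R_L(v)$ be the number of indices $1\le i\le L$ with $u_i\le v$. Appendix A shows that inputs of either class have the following three properties.

(i) $\|R_{\lceil1/v\rceil}(v)\|_8\le C$ for all $v>0$.

(ii) For every $q>0$, $\Pr[R_L(v)=0]\le C_q(Lv)^{-q}$.

(iii) For some $0<\delta\le1$ and all $\tau\ge4\ell$, the maximal correlation between $(u_1,\dots,u_\ell)$ and $(u_{\tau+1},\dots,u_{\tau+\ell})$ is at most $C(\ell/\tau)^\delta$.

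Inputs of class U have a fourth.

(iv) The points $(i/N,Nu_i)$ converge in distribution to a Poisson process of unit intensity on $\mathbb R\times[0,\infty)$.

The idea is to sort the survivors into layers according to their value. A layer near $v$ evolves on the time scale $1/v$, and we show that a filter sees only the layers for which $1/v$ is comparable to $N$.

For $0<v<2$, let $Y_n^v$ count the survivors at time $n$ with $v/2<u_i\le v$. Let $Y_n^{v,L}$ count those among them of age at least $L\ge0$. Then
$$\|Y_n^{v,L}\|_4\le C(1+Lv)^{-2}. \tag{14}$$
Indeed, cut the past of $n$ into blocks $b=0,1,\dots$ of length $\lceil1/v\rceil$. Block $b$ can contain a survivor of the layer only if the $b$ more recent blocks contain no value at or below $v/2$. By Hölder's inequality, (i), and (ii) with $q=24$, its contribution has $L^4$ norm at most $C(1+b)^{-3}$. Summing over the blocks that reach age $L$ gives Eq. (14).

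Next, for $\tau v\ge64$, discard from $Y_0^v$ and $Y_\tau^v$ the survivors of age at least $\ell=\lceil\sqrt{\tau/v}\,\rceil$. By Eq. (14), this changes their covariance by $O(1/(\tau v))$. What remains depends on two blocks of length $\ell\le\tau/4$, to which (iii) applies. For $\tau v<64$ we simply use Eq. (14) with $L=0$. In both cases
$$|\mathrm{Cov}(Y_0^v,Y_\tau^v)|\le C(1+\tau v)^{-\delta/2}. \tag{15}$$

Now take the layers $v_j=2^j/N<2$, $j\in\mathbb Z$. We claim that
$$\Big\|\sum_nw_nY_n^{v_j}\Big\|_2\le C\,2^{-\delta|j|/4}. \tag{16}$$
For $j\ge0$ the sum has mean zero, and Eq. (15) bounds its variance by $C(Nv_j)^{-\delta/2}$.

For $j<0$ the layer is constant on the support of the filter unless some $u_n\le v_j$ arrives with $|n|\le CN$. The sum therefore vanishes outside an event of probability $C2^j$. Hölder's inequality and Eq. (14) then give the bound $C2^{j/4}$, which proves Eq. (16). The same reasoning gives $\|Y_1^v-Y_0^v\|_2\le Cv^{1/4}$, so the increments of $x_n$ have zero mean and finite variance.

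Equation (16) also holds for the layers of $\epsilon_n$, which are $Y_n^{v}-Y_n^{v,n}$. For $j<0$ the argument is unchanged. For $j\ge0$ the extra term is, by Eq. (14), at most
$$\frac CN\sum_{n\ge1}(1+nv_j)^{-2}\le C2^{-j}.$$

Since $W_N=\sum_j\sum_nw_nY_n^{v_j}$, summing Eq. (16) proves the upper bound in Eq. (9) for both classes. The bound depends on the filter only through its constant $C$. The lower bound for class M is proved in Appendix B.

For class U, truncate $W_N$ or $Z_N$ by keeping only the layers $|j|\le J$ and the ages below $t_0N$. By Eqs. (14) and (16), the root mean square error is at most
$$C2^{-\delta J/4}+C\sum_{|j|\le J}(1+2^jt_0)^{-2}, \tag{17}$$
uniformly in $N$.

The truncated sum depends only on the points $(i/N,Nu_i)$ in a fixed bounded rectangle. Each retained point contributes the sum of $w_n$ from its arrival until the next lower point arrives or the age limit is reached. The partial sums of $w_n$ converge uniformly to the integrals of $\phi$. The limiting functional is continuous at every configuration with distinct coordinates and no point on a boundary, hence almost surely for the Poisson process.

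By (iv), the truncated sum therefore converges in distribution, to a limit that does not depend on the input. Its first two moments converge too, because Eq. (14) bounds its fourth moment. The error (17) is made arbitrarily small by choosing first $J$ and then $t_0$. The laws of $W_N$ and $Z_N$ thus form Cauchy sequences in the quadratic Wasserstein distance, with limits independent of the input.

The limiting moments may now be computed for independent input. There Eq. (6) gives
$$\mathbb EW_N^2=-\sum_{n,m}w_nw_m\,(H_{|n-m|}-\ln N),$$
which tends to the double integral in Eq. (11). The second form in Eq. (11) holds because $-\ln|t|$ has Fourier transform $1/(2|\xi|)$ away from $\xi=0$, and $\int\phi=0$. Equation (12) follows from $\mathbb E\epsilon_n=H_n$ and Eq. (4), with Eq. (3) controlling the terms near the diagonal.

### E. Power per frequency band and DFA

Take the filter with $w_n=1/N$ for $1\le n\le N$ and $w_n=-1/N$ for $N<n\le2N$. Its transfer function has modulus
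$$|\hat w(f)|=\frac{2\sin^2\pi Nf}{N|\sin\pi f|},$$
and $\mathbb EW_N^2=\int|\hat w|^2d\mu$. (An atom of $\nu$ at zero would add a term of order $N^2$, which the upper bound in Eq. (9) excludes.)

Since $|\hat w|\ge c$ for $\frac14\le Nf\le\frac34$, every octave carries power at most $C$. Also $|\hat w|\le C\min(N|f|,1/(N|f|))$, so the frequencies outside $1/b\le N|f|\le b$ contribute at most $C/b^2$ to $\mathbb EW_N^2$. For large $b$, the lower bound in Eq. (9) forces the remaining band to carry power at least $c$. This proves the first part of Eq. (10).

For class U, let $\gamma_N(k)$ be the covariance of this $W_N$ with its translate by $k$ steps. It is uniformly bounded. Applying Eq. (11) to the sum and the difference of the two filters gives
$$\gamma_N(\lfloor Nt\rfloor)\to\int e^{2\pi i\xi t}\,\frac{|\hat\phi(\xi)|^2}{2|\xi|}\,d\xi .$$
Let $\psi$ be smooth with compact support in $(0,1)$. Expanding $\psi(Nf)$ in a Fourier series and using dominated convergence, we find
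$$\int\psi(Nf)\,|\hat w|^2d\mu=\frac1N\sum_k\hat\psi(k/N)\,\gamma_N(k)\to\int\psi(\xi)\frac{|\hat\phi(\xi)|^2}{2\xi}\,d\xi .$$
On $(0,1)$, $|\hat w(\xi/N)|$ converges locally uniformly to $|\hat\phi(\xi)|>0$. The image of $\mu$ under $f\mapsto Nf$ therefore converges vaguely there to $d\xi/(2\xi)$. Choosing $N$ so that $Nf\to1/(2\Lambda)$ gives the first part of Eq. (13).

We turn to DFA. The residual at the position $\lceil Nt\rceil$ of a box equals $NW_N$ for a certain filter. Its weights sum to zero because linear trends are removed. Its limit $\phi_t(s)$ is $1_{s\le t}$ minus a polynomial on $[0,1]$, and so is nonzero. Its constant $C$ is uniform in $t$, since the matrix of the polynomial fit has entries $O(1/N)$. Integrating Eq. (9) over $t$, with Fatou's lemma for the lower bound, proves the second part of Eq. (10).

For class U, dominated convergence gives $F_l(N)^2/N^2\to\int_0^1\mathbb EW(\phi_t)^2dt$. As a function of $t$, $\hat\phi_t(\xi)$ is the residual of $e^{-2\pi i\xi t}/(-2\pi i\xi)$ after the polynomial fit. The Legendre expansion of a plane wave yields
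$$\int_0^1|\hat\phi_t(\xi)|^2dt=\sum_{k>l}(2k+1)\frac{j_k(\pi\xi)^2}{(2\pi\xi)^2},$$
where $j_k$ is the spherical Bessel function. By the Weber–Schafheitlin formula [16],
$$\int_0^\infty j_k(z)^2z^{-3}dz=\frac1{3(k-1)k(k+1)(k+2)},\qquad k\ge2 .$$
Substituting into Eq. (11), we obtain
$$\lim_{N\to\infty}\frac{F_l(N)^2}{N^2}=\frac1{12}\sum_{k>l}\left[\frac1{(k-1)(k+1)}-\frac1{k(k+2)}\right]=\frac1{12\,l(l+2)},$$
which completes Eq. (13).

The same $F_l(N)$ describes a long record of $\epsilon_n$. Within a box $(T,T+N]$, the term $B_n$ of Eq. (1) changes only if the box contains a value below $\min(u_1,\dots,u_T)$. By (ii), this has vanishing probability as $T\to\infty$. The change is at most the number of removals in the box, which is square integrable with a law independent of $T$. It therefore tends to zero in mean square.

## III. Comparison of the model with the SES properties in natural time

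In natural time [4,8], the $k$-th of $N$ events is assigned $\chi_k=k/N$ and the weight $p_k=Q_k/\sum_nQ_n$, where $Q_k$ measures its energy. With $\langle\psi\rangle=\sum_kp_k\psi(\chi_k)$, one defines
$$\kappa_1=\langle\chi^2\rangle-\langle\chi\rangle^2,\qquad S=\langle\chi\ln\chi\rangle-\langle\chi\rangle\ln\langle\chi\rangle .$$
The entropy of the time reversed series is $S_-$. For equal weights and large $N$, the values are $\kappa_u=1/12$ and $S_u=\frac12\ln2-\frac14$.

SES activities are reported to obey $\kappa_1\approx0.070$ and $S,S_-<S_u$, with either sign of $S-S_-$. The simulations of Ref. [8] roughly reproduced the first two properties for $N\lesssim10^2$, but almost always gave $S_->S$. We now determine what happens for large $N$, for every input of class U.

### A. The limit law of $\kappa_1$, $S$ and $S_-$

Take $Q_k=\epsilon_{T+k}$ with $T/N\to\theta\in[0,\infty)$. The case studied in Ref. [8] is $T=0$. On $[0,1]$ define
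$$\phi_0(t)=t^2-t+\tfrac16,\qquad \phi_+(t)=t\ln t+\tfrac14-(1-\ln2)\left(t-\tfrac12\right),\qquad \phi_-(t)=\phi_+(1-t).$$
Write $Z_\theta(\phi)$ for $Z$ applied to $\phi$ translated to $[\theta,\theta+1]$. *Then, in distribution and with convergence of the means,*
$$\ln N\,\big(\kappa_1-\kappa_u,\ S-S_u,\ S_--S_u\big)\to\big(Z_\theta(\phi_0),Z_\theta(\phi_+),Z_\theta(\phi_-)\big). \tag{18}$$

To prove this, consider first $\bar Q=N^{-1}\sum_kQ_k$. The layers of $\epsilon_n$ with $j<0$ are empty up to time $T+N$ outside an event of probability $C2^j$. For $j\ge0$, Eqs. (14) and (15) control the deviation of the layer average from $\mathbb EY_0^{v_j}$. As in Eq. (16), we obtain
$$\|\bar Q-m_N\|_2\le C,\qquad m_N=\sum_{j\ge0}\mathbb EY_0^{v_j}. \tag{19}$$
By (iv) and Eq. (14), $\mathbb EY_0^v$ tends as $v\to0$ to its value for independent input, which is $\ln2$. The sum has $\log_2N+O(1)$ bounded terms, so $m_N/\ln N\to1$.

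For a continuous $\psi$ of bounded variation, put $\bar\psi=N^{-1}\sum_k\psi(k/N)=\int_0^1\psi+O(1/N)$. We have exactly
$$\langle\psi\rangle=\bar\psi+Z_N/\bar Q,$$
where $Z_N$ is formed with the filter $w_{T+k}=[\psi(k/N)-\bar\psi]/N$. Apply this to $\chi$, $\chi^2$ and $\chi\ln\chi$, in both directions of time. Expanding $\kappa_1$, $S$ and $S_-$ to first order about the uniform values gives the convergence in distribution.

By Eq. (19), the event $\bar Q<m_N/2$ has probability $O(1/\ln^2N)$, and the three parameters are bounded. Outside this event, the left side of Eq. (18) is at most $C(1+\sum|Z_N|)$, the sum running over the filters just used. It is therefore bounded in mean square, so the means converge.

For $T=0$, Eq. (12) now gives
$$\mathbb E\kappa_1-\kappa_u\sim-\frac1{36\ln N},\qquad
\mathbb ES-S_u\sim-\frac{1-\ln2}{4\ln N},\qquad
\mathbb ES_--S_u\sim\frac{1-\frac{\pi^2}{12}-\frac{\ln2}4}{\ln N}. \tag{20}$$
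In particular, $\mathbb E(S-S_-)\approx-0.081/\ln N$, which has the sign seen in the simulations.

This bias comes from starting with the empty set. For a later window, the mean of the limit is $\int_0^1\phi(t)\ln(\theta+t)\,dt=O(1/\theta)$. By Eq. (4), its variance tends as $\theta\to\infty$ to the positive value (11).

### B. The sign of $S-S_-$

Even for $T=0$, the bias does not fix the sign. *For every $\theta\ge0$, the limit law in Eq. (18) gives positive probability to every nonempty open cone $\Gamma\subset\mathbb R^3$.* In particular, both events
$$\{\kappa_1<\kappa_u,\ S_-<S<S_u\}\qquad\text{and}\qquad\{\kappa_1<\kappa_u,\ S<S_-<S_u\} \tag{21}$$
have probabilities bounded away from zero as $N\to\infty$.

By universality, it suffices to prove this for independent input. The components of $\boldsymbol\phi=(\phi_0,\phi_+,\phi_-)$ are linearly independent and have zero integral. Hence the vectors $\mathbf a=\int\sigma\boldsymbol\phi$, with $\sigma$ a step function on equal subintervals, fill $\mathbb R^3$. Choose $\mathbf a\in\Gamma$. By rational approximation, rescaling and adding a constant, we may assume that $\sigma$ takes positive integer values $\sigma_1,\dots,\sigma_d$.

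Fix an integer $M>d$ and put $m=M\sum_i\sigma_i$. Consider the event that the $m$ largest of $\eta_1,\dots,\eta_{T+N}$ are arranged as follows:

- A group of $M\sigma_i$ of them arrives, in decreasing order, within the first $N/M$ steps of the $i$-th subinterval of the window.
- Every member of a group exceeds all members of the preceding group.

The positions of the $m$ largest values are uniformly distributed, so this event has a positive limiting probability.

Condition on such positions. Outside the initial $N/M$ steps, the $i$-th subinterval has exactly $M\sigma_i$ large survivors. These contribute $M\mathbf a+O(1)$ to the filtered vector $\mathbf Z_N$ for large $N$. Here and below, the constants do not depend on $M$.

Each large value erases all the other survivors. Their number therefore evolves as independent copies of the model on at most $m+1$ stretches, whose lengths $L_r$ add up to $T+N$. By Eq. (3), their contribution has variance at most $C\sum_r(L_r/N)^2\le C$. Since the weights sum to zero, we may subtract $H_{T+N}$ from each mean. The mean contribution is then bounded by
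$$C\sum_r\frac{L_r}{T+N}\left(1+\ln\frac{T+N}{L_r}\right)\le C\,[1+\ln(m+1)] .$$

By Chebyshev's inequality, $|\mathbf Z_N-M\mathbf a|\le C\ln M$ with conditional probability at least $\frac12$. For $M$ large enough, this closed ball lies inside $\Gamma$. Its probability stays bounded below as $N\to\infty$, so the limit law gives it positive mass, as claimed.

## IV. Conclusions

(a) For independent input, the model of successive extrema has the covariance (2), the spectrum (7) and the increment law (8). Its exponent, previously estimated by simulation, is exactly 1.

(b) The rule is a general source of $1/f$ noise. In the sense of band power and of DFA, the exponent is 1 for every input with summable maximal correlations. If the extremes of that input do not cluster, or if the input is any fractional Gaussian noise, the amplitude and the scaling limit are universal too. We have not determined the amplitude when extremes cluster.

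(c) In natural time, both orderings of $S$ and $S_-$ persist at large sizes, and the average preference for $S_->S$ is due, at leading order, to the initial condition. The lasting difference from the reported SES behavior lies in $\kappa_1$, which tends to $1/12$ at the slow rate $1/\ln N$. These statements are asymptotic. They are compatible with the simulations at $N\lesssim10^2$, but show that the agreement with $0.070$ found there is a finite size effect.

## Appendix A: Verification of properties (i)–(iv)

We use the following Poisson limit theorem (Ref. [17], Chaps. 4 and 5). Property (iv) holds for a stationary Gaussian sequence whose correlations satisfy $r_k\ln k\to0$. It also holds for a strongly mixing sequence if, for every $y>0$,
$$\lim_{m\to\infty}\limsup_{N\to\infty}\;N\sum_{1\le k\le N/m}\Pr(u_0\le y/N,\ u_k\le y/N)=0. \tag{A1}$$

### 1. Mixing input

Since $\rho$ is nonincreasing and summable, $\rho(k)\le C/k$. This gives (iii), as well as strong mixing.

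Shao's inequality [18] applies to centered stationary variables $\xi_i$ with $\sum_j\rho(2^j)^{2/p}<\infty$, where $p\ge2$. It states that
$$\mathbb E\Big|\sum_{i=1}^L\xi_i\Big|^p\le C_p\left[(L\,\mathbb E\xi_1^2)^{p/2}+L\,\mathbb E|\xi_1|^p\right],$$
with $C_p$ depending only on $p$ and $\rho$. For $\xi_i=1_{u_i\le v}-v$ it gives
$$\mathbb E|R_L(v)-Lv|^p\le C_p\left[(Lv)^{p/2}+Lv\right].$$
Property (i) follows at once, and (ii) follows by Markov's inequality.

For (iv), the expression in Eq. (A1) is at most
$$\frac{y^2}m+\sum_{k\ge1}N\,\big|\mathrm{Cov}(1_{u_0\le y/N},1_{u_k\le y/N})\big| .$$
The $k$-th term is at most $y\rho(k)$, and in class U it tends to zero. Dominated convergence proves Eq. (A1).

### 2. Fractional Gaussian noise

Take unit variance and put $\beta=2-2h$. Then $|r_k|\le Ck^{-\beta}$ and $r_*=\sup_{k\ge1}|r_k|<1$, so (iv) holds.

For (i) and (ii) it suffices to consider small $v$. Define $z$ by $\Pr(\eta_0>z)=v$. Then $e^{-z^2/2}\le Czv$, and shifting $z$ by $O(1/z)$ changes the tail probability by a bounded factor. At distances beyond $D=z^{2/\beta}$, the correlations are $O(z^{-2})$.

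*Property (i).* Let $L=\lceil1/v\rceil$. For each $p\le8$ we must bound the sum, over $1\le i_1<\dots<i_p\le L$, of the probability that all $p$ variables exceed $z$. Cut a tuple into $s$ groups at its gaps longer than $D$. There are at most $CL^sD^{p-s}$ tuples with $s$ groups.

If $s=p$, the covariance matrix has eigenvalues $1+O(z^{-2})$. The joint density is then at most a constant times that of independent variables of variance $1+Cz^{-2}$. The probability is thus at most $Cv^p$, and these tuples contribute $O(1)$.

If $s<p$, take the average of two variables from one group and add one variable from each other group. On the event considered, this sum exceeds $sz$. Its variance is at most
$$s-\tfrac12(1-r_*)+O(z^{-2})\le s-c .$$
The probability is therefore at most $e^{-(s+c)z^2/2}\le(Czv)^{s+c}$, and these tuples contribute $o(1)$.

*Property (ii).* We may assume $y=Lv\ge1$. If $y\le z^{8/\beta}$, we use the normal comparison inequality [17],
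$$\Pr[R_L(v)=0]\le(1-v)^L+CL\sum_{k=1}^L|r_k|\,e^{-z^2/(1+|r_k|)} .$$
The terms with $k\le D$ contribute at most $CLD(zv)^{2/(1+r_*)}$. The others contribute at most $Cz^2y^2L^{-\beta/3}$. Both bounds are $O(v^c)$. Since $y$ is at most a power of $\ln(1/v)$, the total is at most $C_qy^{-q}$.

If $y>z^{8/\beta}$, keep only every $\lceil\sqrt y\,\rceil$-th variable. At least $c\sqrt y/v$ variables remain, with correlations at most $r=Cy^{-\beta/2}=O(z^{-4})$. By Slepian's inequality [17], the probability that none exceeds $z$ can only increase if they are replaced by $\sqrt r\,\zeta_0+\sqrt{1-r}\,\zeta_i$, with independent standard normal $\zeta_i$. Unless $\zeta_0<-r^{-1/4}$, all the other $\zeta_i$ must then stay below
$$\frac{z+r^{1/4}}{\sqrt{1-r}}=z+O(1/z).$$
The probability is thus at most $e^{-cy^{\beta/4}}+e^{-c\sqrt y}$, which proves (ii).

*Property (iii).* For Gaussian vectors, the maximal correlation is attained by linear combinations [19]. These are integrals of step functions against fractional Brownian motion. By self-similarity we may take the two blocks to be $[0,1]$ and $[d,d+1]$, with $d=\tau/\ell\ge4$.

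Let $g_1,g_2$ be the two step functions, translated to $[0,1]$. The variances are $c_h\int|\hat g_i|^2|\xi|^{1-2h}d\xi$, and the covariance is
$$h(2h-1)\iint g_1(s)\,g_2(t)\,(d+t-s)^{-\beta}\,ds\,dt .$$
Multiply the kernel by a fixed smooth cutoff that equals 1 on $[0,1]^2$ and vanishes outside $[-1,2]^2$. The Fourier transform of the product is bounded by $Cd^{-\beta}(1+\xi^2)^{-1}(1+\xi'^2)^{-1}$. Since $\int|\xi|^{2h-1}(1+\xi^2)^{-2}d\xi<\infty$, Parseval's identity and the Cauchy–Schwarz inequality bound the correlation by $Cd^{-\beta}$. This is (iii) with $\delta=\min(\beta,1)$.

## Appendix B: The lower bound in Eq. (9)

We show that the presence or absence of an old survivor changes $W_N$ by a fixed amount, with probability bounded below.

After shifting time and rescaling $N$ by a constant, the filter is supported in $[1,N]$. Then
$$W_N=\sum_{n=1}^N\Phi_n(x_n-x_{n-1}),\qquad \Phi_n=\sum_{k\ge n}w_k .$$
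Since $\phi$ is not zero, after a possible change of sign there are $c_0>0$ and a block $\mathcal J\subset[1,N]$ of length $L=\lfloor cN\rfloor$ on which $\Phi_n\ge c_0$.

Write $W_N=W'-W''$, where $W''$ is the sum of $\Phi_n$ over the removals, at times $n\in[1,N]$, of survivors with $i\le-L$. The remainder $W'$ depends only on the $u_i$ with $i>-L$.

Call $Nu_i$ the *level* of $i$, and let $y_*$ be the lowest level in a block of length $L$. A union bound gives $\Pr(y_*\in I)\le|I|$ for every interval $I$. Property (i) and the second moment inequality give $\Pr(y_*\le\frac12)\ge c_1>0$.

For a small $\lambda$, cut $(c_1/2,\frac12]$ into at most $1/\lambda$ intervals of length at most $\lambda$. One of them, $I$, satisfies $\Pr(y_*\in I)\ge c_1\lambda/2$. Split it into consecutive intervals $I_1<I_2<I_3$, each of probability at least $c_1\lambda/6$. These intervals may depend on $N$. Define three events.

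- $\mathcal A$: the lowest level in $(-L,0]$ lies in $I_3$, the lowest level in $\mathcal J$ lies in $I_1$, and all levels in $[1,N]\setminus\mathcal J$ exceed $\frac12$.
- $\mathcal B_0$: among the $t_0N$ steps ending at $-L$, no level lies in $I$ and some level is at most $c_1/2$.
- $\mathcal B_1$: the lowest level in $(-2L,-L]$ lies in $I_2$.

By (ii), $\Pr(\mathcal B_0)\ge1-t_0\lambda-C/t_0$. We fix first a large integer $t_0$ and then a small $\lambda$, so that this is at least $\frac12$. Also $\Pr(\mathcal B_1)\ge c_1\lambda/6$.

All these conditions concern only levels at most $\frac12$. Ignoring the last $\lfloor\sqrt N\rfloor$ steps of a block therefore alters its condition with probability $O(N^{-1/2})$, while $\rho(\lfloor\sqrt N\rfloor)\to0$. This has two consequences. First, the conditions on the four blocks that make up $\mathcal A$ are asymptotically independent, so
$$\Pr(\mathcal A)\ge\tfrac14(c_1\lambda/6)^2-o(1).$$
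Second, each of $\mathcal B_0$ and $\mathcal B_1$ is independent, up to a uniform error $o(1)$, of every event determined by the $u_i$ with $i>-L$.

Suppose that $\mathcal A$ occurs, and consider a survivor at time $-L$. If its level is above $I$, it is removed by time 0. If its level is below $I$, it outlasts time $N$. If its level lies in $I$, a removal during $[1,N]$ can occur only in $\mathcal J$, and it does occur if the level lies in $I_2$.

On $\mathcal B_0$, no survivor at time $-L$ has its level in $I$. On $\mathcal B_1$, one has its level in $I_2$. Hence $W''=0$ on $\mathcal A\cap\mathcal B_0$, and $W''\ge c_0$ on $\mathcal A\cap\mathcal B_1$. It follows that
$$\begin{aligned}
\Pr\left(|W_N|\ge \tfrac{c_0}2\right)&\ge\Pr\left(\mathcal A,\ |W'|\ge \tfrac{c_0}2,\ \mathcal B_0\right)+\Pr\left(\mathcal A,\ |W'|<\tfrac{c_0}2,\ \mathcal B_1\right)\\
&\ge\Pr(\mathcal A)\,\min\left(\tfrac12,\tfrac{c_1\lambda}6\right)-o(1).
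\end{aligned}$$
The right side is bounded away from zero, so $\liminf\mathbb EW_N^2>0$.
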